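\documentclass[reqno]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\setenumerate{label=(\roman*)}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\An}{\mathfrak A_n}
\newcommand{\hS}{\hat{\mathfrak S}_n}
\newcommand{\hA}{\hat{\mathfrak A}_n}
\newcommand{\spn}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bp}{{\boldsymbol\pi}}
\newcommand{\bn}{{\boldsymbol\nu}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\len}{len}
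\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{ch}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Proportional characters and short relations]{Proportional characters and short linear relations for double covers of symmetric and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a double cover of a symmetric or alternating group and $p$ a prime. Fayers and McDowell recently determined which spin characters of $G$ are proportional in characteristic $3$. This left one open case in the classification of proportional rows of the decomposition matrix of $G$: the non-spin characters of the alternating group for $p=3$. We settle this case.

More generally, for every odd $p$ we find all linear relations among fewer than $p$ rows, after averaging over split pairs of characters. For $p\geq7$ these all come from the Murnaghan--Nakayama rule or Morris's rule. For $p=3$ the only others are those of Fayers and McDowell, and for $p=5$ there is exactly one further family.
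\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group and $p$ a prime, and write $\bar\chi$ for the restriction of a character $\chi$ to the $p$-regular classes. The rows of the decomposition matrix of $G$ satisfy the same linear relations as the Brauer characters $\bar\chi$ of the ordinary irreducible characters. The shortest possible relations have two terms, and say that two characters are proportional in characteristic $p$. When there are few or none of these, it is natural to ask what the shortest relations are.

We study these questions for the double covers $\hS$ and $\hA$ of the symmetric and alternating groups, with $n\geq2$. An irreducible character of either group is called \emph{spin} if the central involution $z$ acts as $-1$, and \emph{non-spin} otherwise. The state of the two-term problem is as follows.
\begin{itemize}
\item Wildon \cite{W} showed that for odd $p$ the decomposition matrix of $\Sn$ has distinct rows, and found the repeated rows for $\Sn$ and $\An$ when $p=2$. The proportional pairs involving spin characters are also known for $p=2$; see \cite[\S1]{FM} for references.
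\item McDowell \cite{M} found the repeated rows for $\hS$ and $\hA$ when $p\geq5$. They come only from associate or conjugate characters. For $\An$ with $p=3$ he exhibited two further infinite families \cite[\S6]{M}.
\item Fayers and McDowell \cite{FM} classified the proportional pairs of spin characters for $p=3$. They record the non-spin characters of $\hA$ for $p=3$ as the one unresolved case.
\end{itemize}

Our first theorem resolves that case. Together with \cite[Theorem 1.2]{FM} it determines all proportional pairs of irreducible characters of $\hA$ in characteristic $3$. Put $\square_k=(k^k)$ and $\square_k^+=(k+1,k^{k-1})$ for $k\geq1$, and put $\square_0=\emptyset$ and $\square_0^+=(1)$. Our conventions for quotients are in \S\ref{sec:abacus}.

\begin{theorem}\label{thm:three}
Let $p=3$, and let $\chi$ and $\psi$ be distinct irreducible characters of $\An$, labelled by partitions $\la$ and $\mu$. Then $\bar\chi$ is proportional to $\bar\psi$ if and only if one of the following holds.
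\begin{enumerate}
\item $\la=\mu$ is self-conjugate and has a principal hook length divisible by $3$.
\item $\la$ and $\mu$ have the same $3$-core, which is self-conjugate, and (after possibly interchanging them, and replacing either by its conjugate) their $3$-quotients are
\[
((1),\square_k,\emptyset)\qquad\text{and}\qquad(\emptyset,\square_k^+,\emptyset)
\]
for some $k\geq0$.
\end{enumerate}
In both cases $\bar\chi=\bar\psi$.
\end{theorem}

That these pairs agree follows quickly from classical character formulae (compare \cite[\S6]{M}). The new assertion is that there are no others.

Our second theorem places Theorem \ref{thm:three} and the result of \cite{FM} in a statement valid for every odd prime. As in \cite{FM}, it is convenient to average over pairs of characters with the same label. So we consider three families of class functions:
\begin{itemize}
\item[(S)] the irreducible characters $\chi^\la$ of $\Sn$;
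\item[(A)] their restrictions $\xi^\la=\xi^{\la'}$ to $\An$, one for each set $\{\la,\la'\}$;
\item[(Sp)] the averaged spin characters $\spn\alpha$ of $\hS$, labelled by strict partitions (see \S\ref{sec:chars}).
\end{itemize}
Proposition \ref{prop:average} shows that the linear relations in these families determine all linear relations between rows of the decomposition matrices of $\hS$ and $\hA$. A \emph{relation} in a family is a non-zero linear combination of its members which vanishes on the $p$-regular classes. Its \emph{length} is the number of non-zero coefficients.

Some relations are classical. For a partition $\nu$ of $n-p$, the Murnaghan--Nakayama rule gives the \emph{hook relation}
\[
H_\nu=\sum_\la(-1)^{\hgt(\la/\nu)}\chi^\la,
\]
where $\la$ runs over the partitions obtained by adding a rim $p$-hook to $\nu$. For a strict partition $\beta$ of $n-p$, Morris's rule gives a \emph{bar relation} $M_\beta$, whose terms are labelled by the strict partitions obtained by adding a $p$-bar to $\beta$.

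\begin{theorem}\label{thm:short}
Let $p$ be an odd prime.
\begin{enumerate}
\item In family \textup{(A)}, every relation of length less than $p$ is a multiple of the restriction of $H_\nu$ for a self-conjugate partition $\nu$.
\item In family \textup{(Sp)}, every relation of length less than $p$ is a multiple of a bar relation, except in the following cases.
\begin{enumerate}[(a)]
\item $p=3$, and the two labels have the same $3$-bar-core and have $3$-bar-quotients $(\rho+\sigma,\tau)$ and $(\rho+\tau,\sigma)$, for $2$-cores $\rho,\sigma,\tau$ with $\sigma\neq\tau$.
\item $p=5$, and the four labels have the same $5$-bar-core and have $5$-bar-quotients
\[
(\rho+(2,1),\emptyset,\emptyset),\quad(\rho,(2,1),\emptyset),\quad(\rho,\emptyset,(2,1)),\quad(\rho+(1),(1),(1)),
\]
for a $2$-core $\rho$.
\end{enumerate}
Each such set of labels supports a relation, unique up to a scalar.
\item In family \textup{(S)}, every relation of length less than $N$ is a multiple of a hook relation, where $N=4$ for $p=3$, $N=9$ for $p=5$, and $N=2p$ for $p\geq7$.
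\end{enumerate}
For each $p$, each of the three statements becomes false if its bound is increased by $1$.
\end{theorem}

For $p=3$, part (ii) is the main result of \cite{FM} (in the form of Theorem 3.1 there), and we quote it rather than reprove it. For $p\geq5$, the results of \cite{W,M} concern relations of length two. Theorem \ref{thm:short} identifies the shortest relations for every odd $p$.

\begin{corollary}\label{cor:minimal}
Let $p=2m+1$ be an odd prime.
\begin{enumerate}
\item Any $p-1$ rows of the decomposition matrix of $\Sn$ are linearly independent. A set of $p$ rows is dependent if and only if it forms a block of weight $1$.
\item Every relation in \textup{(A)} has length at least $m+1$. Those of length $m+1$ are the multiples of the restrictions of the $H_\nu$ for which $\nu$ has self-conjugate $p$-core and has $p$-quotient $(\emptyset,\dots,\emptyset,\square_k,\emptyset,\dots,\emptyset)$, with $\square_k$ in the middle position.
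\item Every relation in \textup{(Sp)} has length at least $m+1$. If $p\geq5$, those of length $m+1$ are the multiples of the $M_\beta$ for which $\beta$ has $p$-bar-quotient $(\rho,\emptyset,\dots,\emptyset)$ with $\rho$ a $2$-core.
\end{enumerate}
\end{corollary}

So the special behaviour of the prime $3$ in the proportionality problem is explained by the equality $m+1=2$.

Our method is to identify the relations in a block with the products of Schur functions (and Schur $P$-functions) in several alphabets whose linear combinations vanish when the alphabets sum to zero. This description is not new in substance. The full spaces of relations were described using quotients and Littlewood--Richardson coefficients by Ariki, Nakajima and Yamada \cite{ANY}, and in the spin case by Nakajima and Yamada \cite{NY}. The same coordinates are used for a different purpose in \cite[\S4]{JL}. Our contribution is to find the elements of these spaces with few terms. We use no decomposition numbers.

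In \S\ref{sec:defs} we fix notation and collect the facts we need. In \S\ref{sec:average} we reduce to averaged characters, and deduce Theorem \ref{thm:three} and Corollary \ref{cor:minimal} from Theorem \ref{thm:short}. In \S\ref{sec:core} we show that relations do not depend on the core, and reduce Theorem \ref{thm:short} to a statement about symmetric functions. We construct the claimed relations in \S\ref{sec:exist}, and prove the classification in \S\ref{sec:class}.

\section{Definitions and techniques}\label{sec:defs}

Throughout, $p=2m+1$ is an odd prime and scalars are complex.

\subsection{Partitions and symmetric functions}

We write $\la'$ for the conjugate of a partition $\la$ and $\len(\la)$ for its number of non-zero parts. Sums of partitions are taken part by part. The \emph{$2$-cores} are the partitions $(r,r-1,\dots,1)$ with $r\geq0$.

Let $\Lambda=\C[t_1,t_2,\dots]$ be the ring of symmetric functions, where $t_k$ is the $k$th power sum, and let $\Gamma=\C[t_1,t_3,\dots]$. The Schur functions $s_\la$ form a basis of $\Lambda$. The functions $P_\alpha=2^{-\len(\alpha)}Q_\alpha$, for $\alpha$ strict, form a basis of $\Gamma$. Sums and negatives of alphabets are defined by $t_k(X+Y)=t_k(X)+t_k(Y)$ and $t_k(-X)=-t_k(X)$. For $h\in\Lambda$ we put $\tilde h(X)=h(-X)$, so that $\tilde s_\la=(-1)^{|\la|}s_{\la'}$.

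We use the following standard facts \cite[Chapter I and \S III.8]{Mac}.
\begin{itemize}
\item The coefficient of $t_1^{|\la|}$ in $s_\la$ is positive, and likewise for $P_\alpha$.
\item $t_1s_\la$ is the sum of the $s_\mu$ with $\mu$ obtained by adding a node to $\la$. Every multiple of $s_\la$ in $\Lambda$ is a combination of $s_\mu$ with $\mu\supseteq\la$. The same statements hold for $P$-functions and strict partitions in $\Gamma$.
\item $t_ks_\la=\sum(-1)^{\hgt(\mu/\la)}s_\mu$, summed over rim $k$-hooks $\mu/\la$. By the adjoint form of this rule, $s_\la\in\Gamma$ if and only if $\la$ is a $2$-core. In particular, $\Gamma$ contains no Schur function of degree $2$.
\end{itemize}
Note also that any divisor in $\Lambda$ of a non-zero element of $\Gamma$ lies in $\Gamma$.

The next lemma is known (see \cite{F}, and compare \cite{R}). We include a short proof.

\begin{lemma}\label{lem:irred}
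If $\la\neq\emptyset$, then $s_\la$ is irreducible in $\Lambda$.
\end{lemma}

\begin{proof}
Suppose $s_\la=FG$. Then $F$ and $G$ are homogeneous. Let $w(F)$ be the largest first part of a partition in the Schur expansion of $F$. This is the degree of $F$ in any one of the underlying variables, so $w(FG)=w(F)+w(G)$.

Let $\eta(F)$ be the partition in the Schur expansion of $F$ whose conjugate is lexicographically greatest. Apply the automorphism $\omega\colon s_\mu\mapsto s_{\mu'}$ and compare leading monomials. This gives $\eta(FG)'=\eta(F)'+\eta(G)'$. Hence
\[
w(F)+w(G)=\la_1=\max\{\eta(F)_1,\eta(G)_1\}\leq\max\{w(F),w(G)\},
\]
so $F$ or $G$ is constant.
\end{proof}

We shall quote the following identity from \cite[Proposition 5.1]{FM}:
\begin{equation}\label{eq:FM}
s_\sigma s_\tau=P_{\sigma+\tau}\qquad\text{for all $2$-cores $\sigma$ and $\tau$.}
\end{equation}

\subsection{Characters}\label{sec:chars}

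The facts in this subsection can be found in \cite[\S2.5]{JK} and \cite[Theorem 8.7]{HH}. The character $\xi^\la$ of $\An$ is irreducible if $\la\neq\la'$, and is the sum of two conjugate irreducible characters if $\la=\la'$.

A strict partition $\alpha$ of $n$ is \emph{even} or \emph{odd} according to the parity of its number of even parts. If $\alpha$ is even, it labels one irreducible spin character of $\hS$, which we denote by $\spn\alpha$. Its restriction to $\hA$ is the sum of two conjugate irreducible characters. If $\alpha$ is odd, it labels two associate irreducible spin characters of $\hS$, which have the same irreducible restriction to $\hA$. In this case, following \cite{FM}, we let $\spn\alpha$ be their sum divided by $\sqrt2$.

In both cases $\spn\alpha$ vanishes except on elements whose image in $\Sn$ has only cycles of odd length. In particular it vanishes outside $\hA$.

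We call each of the pairs just described a \emph{split pair}. Its \emph{type} is $\alpha$ in the spin case, and is the partition formed by the principal hook lengths of $\la$ in the non-spin case. The difference of the two characters in a split pair is non-zero, and vanishes on every element whose cycle type in $\Sn$ differs from the type of the pair.

The formulae of Frobenius and Schur define injective linear maps
\begin{align*}
\ch\chi^\la&=s_\la=\sum_\pi z_\pi^{-1}\chi^\la(\pi)t_\pi,\\
\ch\spn\alpha&=2^{-\len(\alpha)/2}Q_\alpha=\sum_\pi2^{\len(\pi)/2}z_\pi^{-1}\spn\alpha(\pi)t_\pi.
\end{align*}
In the second sum $\pi$ has odd parts, and the character is evaluated at the standard lift of a permutation of cycle type $\pi$. So a non-zero combination in (S) is a relation precisely when its image lies in $\sum_{k\geq1}t_{kp}\Lambda$. A non-zero combination in (Sp) is a relation precisely when its image lies in $\sum_{k\text{ odd}}t_{kp}\Gamma$. We have $\ch H_\nu=t_ps_\nu$, and we normalise the bar relations by $\ch M_\beta=t_pP_\beta$.

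\subsection{The abacus}\label{sec:abacus}

Suppose $D\subset\Z$ contains all sufficiently negative integers and no sufficiently large ones. Then $D=\{\mu_j-j+c\mid j\geq1\}$ for a unique partition $\mu$ and a unique integer $c$, called the \emph{charge}.

The \emph{beads} of a partition $\la$ are the integers $\la_j-j$. For $0\leq i<p$, \emph{runner} $i$ is the set of $a\in\Z$ such that $pa+i$ is a bead. It determines a charge and a partition $\la^{(i)}$. The charges determine the $p$-core of $\la$, and $(\la^{(0)},\dots,\la^{(p-1)})$ is the \emph{$p$-quotient}. Adding a rim $kp$-hook to $\la$ amounts to adding a rim $k$-hook to one of the $\la^{(i)}$. Conjugating $\la$ conjugates its core and acts on its quotient by
\[
\theta\colon(\la^{(0)},\dots,\la^{(p-1)})\longmapsto\big((\la^{(p-1)})',\dots,(\la^{(0)})'\big).
\]

Now let $\alpha$ be strict. The strict partition $\alpha^{(0)}$ consists of the parts of $\alpha$ divisible by $p$, each divided by $p$. For $1\leq i\leq m$, the set
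\[
D_i(\alpha)=\{a\geq0\mid pa+i\text{ is a part of }\alpha\}\cup\{a<0\mid-(pa+i)\text{ is not a part of }\alpha\}
\]
determines a charge and a partition $\alpha^{(i)}$. These charges determine the $p$-bar-core of $\alpha$, and $(\alpha^{(0)},\dots,\alpha^{(m)})$ is the \emph{$p$-bar-quotient}. Adding a $p$-bar amounts to adding a node to the bar-quotient, keeping $\alpha^{(0)}$ strict. For $p=3$ our $\alpha^{(1)}$ is either that of \cite{FM} or its conjugate, which makes no difference when it is a $2$-core.

In both settings, every core and every quotient occur together exactly once. See \cite[\S2.7]{JK} and \cite{O} for details. By a \emph{block} we mean the set of labels of a given size with a given core or bar-core. Its \emph{weight} is the total size of their quotients.

\section{Reduction to averaged characters}\label{sec:average}

In this section we explain why the families (S), (A) and (Sp) are enough, and show that Theorem \ref{thm:short} implies our other results. The first statement is the extension to arbitrary relations of the reduction in \cite[\S3]{FM}.

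\begin{proposition}\label{prop:average}
Let $G=\hS$ or $\hA$. A linear combination $\sum c_\chi\chi$ of irreducible characters of $G$ vanishes on the $p$-regular classes if and only if both of the following hold:
\begin{enumerate}
\item $c_\chi=c_\psi$ for every split pair $\{\chi,\psi\}$ whose type has no part divisible by $p$;
\item when the two coefficients in each split pair are replaced by their mean, the spin part and the non-spin part of the combination each vanish on the $p$-regular classes.
\end{enumerate}
\end{proposition}

The two parts in (ii) are combinations of members of our families, with (Sp) restricted to $\hA$ if $G=\hA$. This restriction does not change the relations in (Sp).

\begin{proof}
Multiplication by $z$ preserves $p$-regularity, so the spin and non-spin parts can be treated separately. There is nothing to prove for the non-spin part when $G=\hS$.

In the other cases, consider the involution given by tensoring with the sign character of $\hS$, or by conjugating $\hA$ by an odd element. It interchanges the members of each split pair and fixes the other characters under consideration. It also preserves the property of vanishing on $p$-regular classes. So a combination has this property if and only if its invariant and anti-invariant parts do.

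The invariant part is the one described in (ii). The anti-invariant part is $\frac12\sum(c_\chi-c_\psi)(\chi-\psi)$, summed over split pairs. The differences $\chi-\psi$ are supported on distinct cycle types, so this part vanishes on the $p$-regular classes if and only if (i) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minimal}, given Theorem \ref{thm:short}]
Let $a(\la)$ be the number of addable nodes of $\la$. Then $a(\la)=1$ only for $\la=\emptyset$, and $a(\la)=2$ only for non-empty rectangles. The length of $H_\nu$ is $\sum_ia(\nu^{(i)})$. This is at least $p$, with equality precisely when $\nu$ is a $p$-core. Since $p<N$, part (i) follows.

If $\nu=\nu'$, then $t_ps_\nu$ is fixed by $\omega$, so $\chi^\la$ and $\chi^{\la'}$ have equal coefficients in $H_\nu$. The restriction of $H_\nu$ therefore has length
\[
\sum_{i<m}a(\nu^{(i)})+\lceil a(\nu^{(m)})/2\rceil.
\]
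This is at least $m+1$. Equality holds precisely when $\nu^{(i)}=\emptyset$ for $i\neq m$ and the self-conjugate partition $\nu^{(m)}$ is some $\square_k$. Since $m+1<p$, part (ii) follows.

A strict partition has exactly one addable node that preserves strictness if it is a $2$-core, and has more otherwise. So $M_\beta$ has length at least $m+1$, with equality precisely for the $\beta$ in (iii). The exceptional relations in Theorem \ref{thm:short}(ii) have length $m+1$ for $p=3$ and $m+2$ for $p=5$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}, given Theorem \ref{thm:short}]
If $\mu\in\{\la,\la'\}$, then $\chi$ and $\psi$ form a split pair. They have the same degree, so they are proportional on the $3$-regular classes only if they agree there. This happens precisely in case (i).

So assume $\mu\notin\{\la,\la'\}$. If $\bar\chi=c\bar\psi$, then adding this equation to its conjugate by an odd permutation gives a relation between $\xi^\la$ and $\xi^\mu$. By Corollary \ref{cor:minimal}(ii), both $\la$ and $\mu$ are obtained by adding a rim $3$-hook to a partition $\nu$ with self-conjugate core and quotient $(\emptyset,\square_k,\emptyset)$. This is case (ii).

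Conversely, suppose we are in case (ii), and take $\nu$ as above. The restriction of $H_\nu$ is $\pm2\xi^\la\pm2\xi^\mu$ if $k\geq1$, and is $\pm2\xi^\la\pm\xi^\mu$ if $k=0$. It vanishes at the identity, so the two signs are opposite. If $k\geq1$, then neither label is self-conjugate, and we get $\bar\chi=\bar\psi$. If $k=0$, then $\mu$ is self-conjugate and has exactly one hook of length divisible by $3$. This hook must be principal, so $\overline{\xi^\mu}=2\bar\psi$, and again $\bar\chi=\bar\psi$.
\end{proof}

\section{Relations are independent of core}\label{sec:core}

The aim of this section is to express the relations in a block in terms of quotients alone, and so to reduce Theorem \ref{thm:short} to Theorem \ref{thm:reduced} below.

\subsection{Null elements}

Take $q\geq1$ alphabets $X_0,\dots,X_{q-1}$, and regard $\Lambda^{\otimes q}$ as the polynomial ring in the $t_k(X_i)$. Put
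\[
R_0(q)=\Lambda^{\otimes q},\qquad R_1(q)=\Gamma\otimes\Lambda^{\otimes(q-1)}\subset\Lambda^{\otimes q}.
\]
Fix $\ep\in\{0,1\}$. A \emph{label} is a tuple of partitions $\bl=(\la^0,\dots,\la^{q-1})$, with $\la^0$ strict if $\ep=1$. We put $S_\bl=\prod_is_{\la^i}(X_i)$, with $P_{\la^0}$ in place of $s_{\la^0}$ if $\ep=1$. The $S_\bl$ form a basis of $R_\ep(q)$. The \emph{terms} of an element $f$ are taken with respect to this basis, and $\|f\|$ denotes their number. The \emph{multidegree} of $S_\bl$ is $(|\la^0|,\dots,|\la^{q-1}|)$, and $|\bl|$ is its total degree. We call the coordinate $i$ \emph{ordinary} unless $i=0$ and $\ep=1$.

Let $T_k=\sum_it_k(X_i)$, and let $I$ be the ideal of $\Lambda^{\otimes q}$ generated by the $T_k$. For any $j$, this ideal is the kernel of the substitution $X_j=-\sum_{i\neq j}X_i$. Taking $j=0$ shows that $I\cap R_1(q)=\sum_{k\text{ odd}}T_kR_1(q)$.

A \emph{null element} is a non-zero homogeneous element of $I\cap R_\ep(q)$. It is \emph{elementary} if it is a scalar multiple of some $T_1S_\bn$. Note that $T_1S_\bn$ is the sum of the $S_\bl$ over the \emph{covers} $\bl$ of $\bn$, that is, over the labels obtained by adding one node to $\bn$.

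\subsection{Passing to quotients}

The next two propositions are standard consequences of the boson--fermion correspondence; compare \cite{ANY,NY}. We prove them in the form we need.

\begin{proposition}\label{prop:lin}
There are signs $\delta(\la)=\delta(\la')$ with the following property. Let $\gamma$ be a $p$-core, and let $\Lambda_\gamma$ be the span of the $s_\la$ such that $\la$ has $p$-core $\gamma$. Then the linear isomorphism
\[
\Lambda_\gamma\longrightarrow R_0(p),\qquad s_\la\longmapsto\delta(\la)S_{(\la^{(0)},\dots,\la^{(p-1)})}
\]
carries multiplication by $t_{kp}$ to multiplication by $T_k$, for every $k\geq1$.
\end{proposition}

\begin{proof}
Number the beads of $\la$ in decreasing order, and do the same for $\gamma$. On each runner, match the $j$th largest bead of $\la$ with the $j$th largest bead of $\gamma$. This defines a permutation of the positive integers with finite support. Let $\delta(\la)$ be its sign.

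Adding a rim $kp$-hook $\mu/\la$ moves one bead along some runner $i$. The bead passes $\hgt(\mu/\la)$ beads in all, of which $\hgt(\mu^{(i)}/\la^{(i)})$ lie on its own runner. Therefore
\[
(-1)^{\hgt(\mu/\la)}=\delta(\la)\delta(\mu)(-1)^{\hgt(\mu^{(i)}/\la^{(i)})},
\]
and the Murnaghan--Nakayama rule gives the intertwining property.

The case $k=1$ shows that $\delta(\la)$ is the product of the signs $(-1)^{\hgt}$ over any sequence of rim $p$-hooks leading from $\gamma$ to $\la$. The heights of a rim $p$-hook and its conjugate add up to the even number $p-1$. Hence $\delta(\la')=\delta(\la)$.
\end{proof}

\begin{proposition}\label{prop:spin}
Let $\gamma$ be a $p$-bar-core, and let $\Gamma_\gamma$ be the span of the $P_\alpha$ such that $\alpha$ has $p$-bar-core $\gamma$. There are non-zero scalars $c_\alpha$ such that the linear isomorphism
\[
\Gamma_\gamma\longrightarrow R_1(m+1),\qquad P_\alpha\longmapsto c_\alpha S_{(\alpha^{(0)},\dots,\alpha^{(m)})}
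\]
carries multiplication by $t_{kp}$ to multiplication by $T_k$, for every odd $k\geq1$.
\end{proposition}

\begin{proof}
We use the operators $B_j$ on $\Gamma$ defined by
\[
\sum_{j\in\Z}B_jx^j=\exp\Big(2\sum_{k\text{ odd}}\frac{t_kx^k}k\Big)\exp\Big(-\sum_{k\text{ odd}}x^{-k}\frac\partial{\partial t_k}\Big).
\]
By \cite{J}, they satisfy
\begin{gather*}
B_iB_j+B_jB_i=2(-1)^i\delta_{i,-j},\qquad B_01=1,\qquad B_j1=0\quad(j<0),\\
Q_\alpha=B_{\alpha_1}\cdots B_{\alpha_{\len(\alpha)}}1.
\end{gather*}
In these terms, Morris's rule says that for odd $k\geq1$ multiplication by $t_k$ is the operator
\begin{equation}\label{eq:morris}
\tfrac14\sum_{j\in\Z}(-1)^jB_{k-j}B_j.
\end{equation}
Indeed, both operators have commutator $B_{j+k}$ with $B_j$, and both send $1$ to $\frac12\sum_{0\leq j<k/2}(-1)^jQ_{(k-j,j)}=t_k$.

For $1\leq i\leq m$ put $\psi^i_a=B_{pa+i}$ and $\psi^{i*}_a=\frac12(-1)^{pa+i}B_{-pa-i}$. Then $\psi^i_a\psi^{i*}_a+\psi^{i*}_a\psi^i_a=1$. All other pairs of these operators anticommute, and they all anticommute with the $B_{pa}$. Replace $k$ by $kp$ in \eqref{eq:morris} and sort the terms by the residue of $\pm j$ modulo $p$. This gives $t_{kp}=L^0+\dots+L^m$, where
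\[
L^0=\tfrac14\sum_a(-1)^aB_{p(k-a)}B_{pa},\qquad L^i=\sum_a\psi^i_{a+k}\psi^{i*}_a\quad(1\leq i\leq m).
\]
Each $L^i$ commutes with the generators occurring in the other $L^j$.

The operators $B_{pa}$ satisfy the same relations as the $B_a$, and the same conditions on the vector $1$. So the linear map $Q_\beta\mapsto Q_{p\beta}$ carries $B_a$ to $B_{pa}$, and hence carries $t_k$ to $L^0$.

Now fix $i\geq1$. Suppose $u\neq0$ is killed by $\psi^i_a$ for $a<0$ and by $\psi^{i*}_a$ for $a\geq0$. Then $u$ generates, under these operators, a copy of the infinite wedge space \cite[Lectures 4--6]{KR}. The standard basis vector indexed by a set $D$ is $w_i(D)u$. Here $w_i(D)$ is a suitably signed product, independent of $u$, of the $\psi^i_a$ with $0\leq a\in D$ and the $\psi^{i*}_a$ with $0>a\notin D$. On the basis vectors of a given charge, $L^i$ acts by adding rim $k$-hooks with the usual signs, just as $t_k$ acts on Schur functions.

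Define
\[
v_\alpha=w_m(D_m(\alpha))\cdots w_1(D_1(\alpha))\,Q_{p\alpha^{(0)}}.
\]
This is a non-zero multiple of $Q_\alpha$, because it is obtained from $1$ by applying the anticommuting operators $B_{\alpha_j}$ in some order, up to non-zero scalars. The vector to the right of $w_i$ satisfies the conditions on $u$, and $L^i$ commutes with every factor to the left of $w_i$. Likewise $L^0$ commutes with all the $w_i$. So the map
\[
v_\alpha\longmapsto Q_{\alpha^{(0)}}(X_0)\prod_{i=1}^ms_{\alpha^{(i)}}(X_i)
\]
carries $L^i$ to multiplication by $t_k(X_i)$ for each $0\leq i\leq m$.
\end{proof}

Since multiplication by $t_{kp}$ preserves each $\Lambda_\gamma$ and each $\Gamma_\gamma$, we obtain the following from \S\ref{sec:chars}. For $p=3$ it contains \cite[Proposition 4.1]{FM}.

\begin{corollary}\label{cor:dict}
Take $(\ep,q)=(0,p)$ for family \textup{(S)}, and $(\ep,q)=(1,m+1)$ for family \textup{(Sp)}. Each non-zero block component of a relation is a relation. The relations in a block of weight $w$ correspond bijectively to the null elements of degree $w$ in $R_\ep(q)$, with each label replaced by its quotient. The multiples of hook or bar relations correspond to the elementary null elements.
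\end{corollary}

\subsection{The reduced theorem}

For $q\geq3$ define $N_\ep(q)$ by the following table.
\[
\begin{array}{c|cccc}
q&3&4&5&\geq6\\\hline
N_0(q)&4&6&9&2q\\
N_1(q)&4&7&9&2q-1
\end{array}
\]
For a $2$-core $\rho$, define an element of $R_1(3)$ by
\[
E_\rho=P_\rho(X_0)\big(s_{(2,1)}(X_0)+s_{(2,1)}(X_1)+s_{(2,1)}(X_2)-t_1(X_0)t_1(X_1)t_1(X_2)\big).
\]
Let $\theta$ act linearly on $R_0(3)$ by permuting the labels as in \S\ref{sec:abacus}.

\begin{theorem}\label{thm:reduced}
Let $f$ be a null element of $R_\ep(q)$.
\begin{enumerate}
\item $\|f\|\geq q$.
\item If $q\geq3$ and $\|f\|<N_\ep(q)$, then $f$ is elementary.
\item If $(\ep,q)=(0,3)$, $\theta f=f$, and the labels of $f$ form at most two $\theta$-orbits, then $f$ is elementary.
\item If $(\ep,q)=(1,3)$ and $\|f\|=4$, then $f$ is elementary or a multiple of some $E_\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:short}, given Theorem \ref{thm:reduced}]
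The existence and sharpness assertions are proved in \S\ref{sec:exist}. Here we prove the rest. By Corollary \ref{cor:dict} and Theorem \ref{thm:reduced}(i), a relation in (S) or (Sp) of length less than $2q$ lies in a single block.

Part (iii) now follows from Theorem \ref{thm:reduced}(ii), since $N=N_0(p)$. For $p\geq7$ so does part (ii), since $N_1(m+1)=p$. For $p=5$, part (ii) follows from Theorem \ref{thm:reduced}(ii) and (iv), together with the expansion of $E_\rho$ in Proposition \ref{prop:E}. For $p=3$ it is \cite[Theorem 3.1]{FM}. The exceptional relations are unique up to scalars because, for $p=3$ and $p=5$, two independent relations on the same labels would give a shorter one. For $p=3$ this is impossible. For $p=5$ the shorter relation would be a bar relation, but no three of the four quotients in (b) are covers of a single label.

For part (i), let $\sum c_\la\xi^\la$ be a relation of length less than $p$. Then $g=\sum c_\la(\chi^\la+\chi^{\la'})$ vanishes outside $\An$ and restricts to twice the given relation. So $g$ is a relation in (S) of length at most $2p-2$, and lies in one block.

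If $p\geq5$ then $2p-2<N$, so $g$ is a multiple of some $H_\nu$. Suppose $p=3$. The labels of $g$ are closed under conjugation, so the core of the block is self-conjugate. Since $\delta(\la)=\delta(\la')$, the corresponding null element satisfies the hypotheses of Theorem \ref{thm:reduced}(iii). So again $g$ is a multiple of some $H_\nu$. Finally, $\omega$ fixes $\ch g$ and $t_p$, so $\nu=\nu'$.
\end{proof}

\section{The claimed relations}\label{sec:exist}

We now construct the exceptional relations for $p=5$, and show that the bounds in Theorem \ref{thm:short} are best possible. The exceptional relations for $p=3$ are supplied by \cite[Theorem 3.1]{FM}.

\begin{proposition}\label{prop:E}
For every $2$-core $\rho$, the element $E_\rho$ is null, and
\[
E_\rho=S_{(\rho+(2,1),\emptyset,\emptyset)}+S_{(\rho,(2,1),\emptyset)}+S_{(\rho,\emptyset,(2,1))}-S_{(\rho+(1),(1),(1))}.
\]
\end{proposition}

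\begin{proof}
Put $x_i=t_1(X_i)$. We have $s_{(2,1)}=(t_1^3-t_3)/3$, and $x_0+x_1+x_2$ divides $x_0^3+x_1^3+x_2^3-3x_0x_1x_2$. Hence
\begin{equation}\label{eq:cubic}
s_{(2,1)}(X_0)+s_{(2,1)}(X_1)+s_{(2,1)}(X_2)\equiv x_0x_1x_2\pmod I.
\end{equation}
So $E_\rho$ is null. The expansion follows from \eqref{eq:FM}.
\end{proof}

For example, take $\rho=\emptyset$ and the empty $5$-bar-core. The scalars in Proposition \ref{prop:spin} and the character degrees then give
\[
2\spn{9,6}=\spn{10,5}+2\spn{8,7}+\sqrt2\,\spn{5,4,3,2,1}
\]
on the $5$-regular classes of $\hat{\mathfrak S}_{15}$. At the identity, after division by $\sqrt2$, this reads $2\cdot64064=64064+2\cdot27456+9152$.

\begin{proposition}
In Theorem \ref{thm:short}, every block of weight $2$ in \textup{(S)} contains a relation of length $N$ which is not a multiple of a hook relation. Every block of weight $2$ in \textup{(Sp)} contains a relation of length $p$ which is not a multiple of a bar relation. For suitable $n$, family \textup{(A)} contains a relation of length $p$ which is not of the form in part \textup{(i)}.
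\end{proposition}

\begin{proof}
All coefficients of an elementary element are equal, while each null element below has coefficients of both signs.

For (S), the element $T_2=\sum_i(s_{(2)}-s_{(1^2)})(X_i)$ has $2q$ terms. For $0<a<q$, the null element
\[
s_{(2)}(X_0+\dots+X_{a-1})-s_{(1^2)}(X_a+\dots+X_{q-1})
\]
has $\binom{a+1}2+\binom{q-a+1}2$ terms. With $a=\lfloor q/2\rfloor$ this number is $4$, $6$, $9$ for $q=3,4,5$.

For (Sp), the element
\[
(t_1(X_0)-t_1(X_1))T_1=P_{(2)}(X_0)-s_{(2)}(X_1)-s_{(1^2)}(X_1)+\sum_{j\geq2}(t_1(X_0)-t_1(X_1))t_1(X_j)
\]
has $2q-1=p$ terms.

For (A), restrict $H_\gamma$, where $\gamma$ is a $p$-core with $\gamma\neq\gamma'$. The result has length $p$, and the cores of its labels are not self-conjugate.
\end{proof}

\section{Classification of short relations}\label{sec:class}

It remains to prove Theorem \ref{thm:reduced}. Part (i) is proved in \S\ref{sec:layers}. Part (ii) is proved in \S\ref{sec:nearly} and \S\ref{sec:induct}, by induction on the number of alphabets. Parts (iii) and (iv) are proved in \S\ref{sec:three} and \S\ref{sec:five}.

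We shall use two simple facts about covers. First, distinct labels have at most one common cover. Second, a label has at least one cover in each coordinate. It has exactly one in an ordinary coordinate only if that component is empty, and exactly one in the non-ordinary coordinate only if that component is a $2$-core.

\subsection{Bottom layers}\label{sec:layers}

Let $f$ be null, and let $1\leq i\leq q-1$. Write $f=\sum_\mu f_\mu\,s_\mu(X_i)$, where the $f_\mu$ do not involve $X_i$. If $\mu$ has least size subject to $f_\mu\neq0$, we call $f_\mu\,s_\mu(X_i)$ a \emph{bottom layer} of $f$ at $i$. It consists of all the terms of $f$ whose $i$th component is $\mu$.

\begin{lemma}\label{lem:layer}
If $f_\mu\,s_\mu(X_i)$ is a bottom layer of $f$, then $f_\mu$ is a null element in the other $q-1$ alphabets, and $f\neq f_\mu\,s_\mu(X_i)$. Consequently $\|f\|\geq q$.
\end{lemma}

\begin{proof}
Let $Y$ be the sum of the alphabets other than $X_0$ and $X_i$. Substitute $X_0=-Y-X_i$ in $f$, which gives zero, and take the part of degree $|\mu|$ in $X_i$. We get
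\[
\sum_{|\nu|=|\mu|}f_\nu|_{X_0=-Y}\;s_\nu(X_i)=0.
\]
So $f_\mu$ is null. Next, the substitution $X_i=-X_0-Y$ kills $f$. It does not kill $f_\mu\,s_\mu(X_i)$, which becomes a product of two non-zero polynomials. The last assertion follows by induction on $q$, the case $q=1$ being trivial.
\end{proof}

This proves Theorem \ref{thm:reduced}(i). It also has the following consequence for divisibility.

\begin{lemma}\label{lem:free}
Let $\Sigma=X_0+\dots+X_{r-1}$, and let $\bl_1,\dots,\bl_k$ be distinct labels for $R_\ep(r)$, with $k<r$. Suppose $h,h_1,\dots,h_k\in\Lambda$, and that $h(\Sigma)$ divides $\sum_jS_{\bl_j}h_j(\Sigma)$ in $\Lambda^{\otimes r}$. Then $h$ divides every $h_j$. In particular, the sum is zero only if every $h_j$ is zero.
\end{lemma}

\begin{proof}
The ring $\Lambda^{\otimes r}$ is a polynomial ring over $\C[T_1,T_2,\dots]=\{h(\Sigma)\mid h\in\Lambda\}$, so it is a graded free module over this subring. By Lemma \ref{lem:layer}, the homogeneous elements $S_{\bl_j}$ are linearly independent modulo $I$. By the graded form of Nakayama's lemma, they extend to a basis of this module. Now compare coefficients in that basis.
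\end{proof}

\subsection{Bottom layers which omit few terms}\label{sec:nearly}

We record three inequalities, which can be read off from the table:
\begin{equation}\label{eq:N}
N_\ep(q)\leq2q-\ep,\qquad N_\ep(q)\leq\tbinom q2+1,\qquad N_\ep(q+1)\leq N_\ep(q)+3.
\end{equation}

\begin{proposition}\label{prop:few}
Let $f$ be a non-elementary null element of $R_\ep(q)$. Suppose that some bottom layer omits exactly one term of $f$ and $q\geq3$, or omits exactly two terms and $q\geq4$. Then $\|f\|\geq N_\ep(q)$.
\end{proposition}

\begin{proof}
Put $r=q-1$ and $\Sigma=X_0+\dots+X_{r-1}$. We may assume that the layer is $g\,s_\mu(X_r)$. Write
\[
f=g\,s_\mu(X_r)+\sum_{j=1}^kS_{\bl_j}h_j(X_r).
\]
Here the $\bl_j$ are distinct labels for $R_\ep(r)$, and the $h_j$ are non-zero, homogeneous and not multiples of $s_\mu$ by scalars. We have $k\leq2$ and $k<r$. Substitute $X_r=-\Sigma$ and apply Lemma \ref{lem:free}. We find that
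\begin{equation}\label{eq:g}
h_j=s_\mu u_j,\qquad g=-\sum_jS_{\bl_j}\tilde u_j(\Sigma),
\end{equation}
for some homogeneous $u_j$ of positive degree.

If $\ep=1$, then $u_j\in\Gamma$. To see this, differentiate the formula for $g$ with respect to $t_l(X_0)$ for $l$ even. Neither $g$ nor $S_{\bl_j}$ involves this variable, so Lemma \ref{lem:free} gives $\partial\tilde u_j/\partial t_l=0$.

We count terms using the following observation. Suppose $|\nu|=d$, with $s_\nu\in\Gamma$ if $\ep=1$. The coefficient of $t_1^d$ in $s_\nu$ is non-zero. So $S_\bl s_\nu(\Sigma)$ has terms in all $\binom{d+r-1}{r-1}$ multidegrees obtained by distributing $d$ among the $r$ coordinates. All its labels contain $\bl$. For each $i$, at least $\binom{d+r-2}{r-2}$ of its labels have $i$th component $\la^i$.

\medskip\noindent\emph{Case $k=1$.}
Dropping subscripts, we have $f=S_\bl\,s_\mu(X_r)\big(u(X_r)-u(-\Sigma)\big)$. Since $f$ is not elementary, $u$ has degree $d\geq2$. If $u$ is a scalar multiple of a Schur function, then
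\begin{equation}\label{eq:schurcase}
\|g\|\geq\tbinom{d+r-1}{r-1}\geq\tbinom q2,
\end{equation}
and so $\|f\|\geq\binom q2+1$.

Otherwise, Lemma \ref{lem:irred} shows that the product of $u$ or $\tilde u$ with any Schur function has at least two terms. So $h$ has two terms. For each $i<r$, the part of $g$ of highest degree in $X_i$ is $-S_\bl\tilde u(X_i)$. This has at least two terms if $i$ is ordinary, and at least one otherwise. These $r$ parts have different multidegrees, so $\|f\|\geq2+2r-\ep=2q-\ep$. In both situations \eqref{eq:N} gives the result.

\medskip\noindent\emph{Case $k=2$.}
Now $r\geq3$, and each $h_j$ is a scalar multiple of a Schur function. Lemma \ref{lem:irred} forces $\mu=\emptyset$. So we can write
\[
g=a\,S_\bl s_\nu(\Sigma)+b\,S_\bp s_\kappa(\Sigma),
\]
with $ab\neq0$, $\bl\neq\bp$, and $d=|\nu|\geq e=|\kappa|\geq1$. We must show that $\|g\|\geq N_\ep(q)-2$. This number is $4+\ep$ for $r=3$, is $7$ for $r=4$, and is $2r-\ep$ for $r\geq5$.

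Suppose $d=e=1$. Then $\bl$ and $\bp$ are distinct labels of the same size, so both are non-empty. Each has at least $r+1$ covers, except that when $\ep=1$ one of them may have only $r$. At most one cover is shared. Hence $\|g\|\geq2r-\ep$, which is enough.

So suppose $d\geq2$. Since $|\bp|\geq|\bl|$, there is some $i$ with $\pi^i\not\subseteq\la^i$. The terms of the first summand with $i$th component $\la^i$ cannot cancel, and there are at least $\binom r2$ of them. This is enough if $r\geq5$. Assume from now on that $r\in\{3,4\}$.

If $\bl\not\subseteq\bp$, then in the same way at least $r-1$ terms of the second summand are absent from the first. So $\|g\|\geq\binom r2+r-1$, which is $5$ or $9$, and we are done. We may therefore assume that $\bl\subset\bp$, and hence that $d>e$.

Suppose $d\geq3$. We have already found $\binom{d+r-2}{r-2}$ terms of $g$. This is at least $10$ for $r=4$, and is $d+1$ for $r=3$. That is enough unless $r=3$, $d=3$ and $\ep=1$. In that case $e=1$, because $s_\kappa\in\Gamma$. The two summands then have $10$ and $3$ multidegrees, so $\|g\|\geq7$.

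Finally suppose $d=2$ and $e=1$. Then $\ep=0$, and $\bp$ is obtained from $\bl$ by adding a node to $\la^i$. It suffices to find one more term of $g$, with $i$th component different from $\la^i$, since $\binom r2+1$ is $4$ or $7$. If $\la^i=\emptyset$, then the part of $g$ of degree $2$ in $X_i$ is $S_\bl\cdot(as_\nu+bt_1^2)(X_i)$, which is non-zero. If $\la^i\neq\emptyset$, then adding a different node to $\la^i$ gives a partition $\eta\neq\pi^i$. For $j\neq i$, the first summand has a multihomogeneous component $a\,S_\bl t_1(X_i)t_1(X_j)$. This contains a term with $i$th component $\eta$, and that term cannot cancel.
\end{proof}

\subsection{Inductive step}\label{sec:induct}

\begin{proof}[Proof of Theorem \ref{thm:reduced}(ii)]
Suppose that $f$ is null and not elementary, and that $\|f\|<N_\ep(q)$. If $q=3$, then $\|f\|\leq3$. By Lemma \ref{lem:layer} a bottom layer omits exactly one term, which contradicts Proposition \ref{prop:few}. So assume that $q\geq4$ and that the result holds for $q-1$.

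For each $i\in\{1,\dots,q-1\}$ choose a bottom layer at $i$. By Proposition \ref{prop:few} it omits at least three terms. So by \eqref{eq:N} it has fewer than $N_\ep(q-1)$ terms. By Lemma \ref{lem:layer} and induction, it has the form
\[
c_i\big(T_1-t_1(X_i)\big)S_{\bn_i}
\]
for some $c_i\neq0$ and some label $\bn_i$ for $R_\ep(q)$. Its set of labels $U_i$ consists of the covers of $\bn_i$ in the coordinates other than $i$. In particular $|U_i|\geq q-1$.

Suppose $\bn_i=\bn_j=\bn$ for some $i\neq j$. A cover in coordinate $0$ lies in both $U_i$ and $U_j$, so $c_i=c_j$. Thus every cover of $\bn$ occurs in $f$ with coefficient $c_i$. Then $f-c_iT_1S_\bn$ is a null element with at most $\|f\|-q<q$ terms. This contradicts Lemma \ref{lem:layer}.

So the $\bn_i$ are distinct, and any two of the sets $U_i$ share at most one label. Hence
\[
\|f\|\geq\sum_{i=1}^{q-1}|U_i|-\tbinom{q-1}2\geq(q-1)^2-\tbinom{q-1}2=\tbinom q2.
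\]
Since $\|f\|<N_\ep(q)\leq\binom q2+1$, equality holds throughout, and $|U_i|=q-1$ for each $i$. So every ordinary component of $\bn_i$, except perhaps the $i$th, is empty. If $\ep=1$, the $0$th component is a $2$-core.

Take $j\geq1$ with $j\neq i$. A cover of $\bn_j$ in coordinate $0$ is a label of $f$ with empty $i$th component. By the definition of a bottom layer, the $i$th component of $\bn_i$ is therefore empty too. So each $\bn_i$ has the form $(\rho,\emptyset,\dots,\emptyset)$ with $\rho$ a $2$-core. These labels have the same size, so they coincide, which is a contradiction.
\end{proof}

\subsection{The alternating group in characteristic 3}\label{sec:three}

Here we prove Theorem \ref{thm:reduced}(iii). Put $X=X_0$ and $Z=X_2$. The substitution $X_1=-X-Z$ sends $S_{(\la,\mu',\nu)}+\theta S_{(\la,\mu',\nu)}$ to $(-1)^{|\mu|}F(\la,\mu,\nu)$, where
\[
F(\la,\mu,\nu)=s_\la(X)s_\mu(X+Z)s_\nu(Z)+s_{\nu'}(X)s_{\mu'}(X+Z)s_{\la'}(Z).
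\]
We have $F(\la,\mu,\nu)=F(\nu',\mu',\la')$, so we may always assume that $|\la|\geq|\nu|$.

\begin{proposition}\label{prop:F}
Suppose that $(\la,\mu,\nu)$ and $(\zeta,\eta,\kappa)$ lie in different $\theta$-orbits, that $|\la|\geq|\nu|$ and $|\zeta|\geq|\kappa|$, and that
\[
F(\la,\mu,\nu)=c\,F(\zeta,\eta,\kappa)
\]
for a scalar $c$. Then, after possibly interchanging the triples, $(\la,\mu,\nu)=((1),\square_k,\emptyset)$ for some $k\geq0$, and $\zeta=\kappa=\emptyset$, and $\eta$ is $\square_k^+$ or its conjugate.
\end{proposition}

\begin{proof}
We compare the parts of lowest degree in $Z$. Write elements as tensors, with $X$ in the first factor, and let $\partial=\partial/\partial t_1$. Then
\[
s_\mu(X+Z)=s_\mu\otimes1+\partial s_\mu\otimes t_1+(\text{terms of higher degree in }Z).
\]
If $|\la|=|\nu|$, the lowest part of $F(\la,\mu,\nu)$ is
\begin{equation}\label{eq:bal}
s_\la s_\mu\otimes s_\nu+s_{\nu'}s_{\mu'}\otimes s_{\la'}.
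\end{equation}
If $|\la|>|\nu|$, the lowest part and the part of the next degree are
\begin{equation}\label{eq:unbal}
s_\la s_\mu\otimes s_\nu\qquad\text{and}\qquad s_\la\partial s_\mu\otimes t_1s_\nu+\iota(\la)\,s_{\nu'}s_{\mu'}\otimes s_{\la'}.
\end{equation}
Here $\iota(\la)$ is $1$ if $|\la|=|\nu|+1$, and is $0$ otherwise. The lowest parts are non-zero, so $c\neq0$ and $|\nu|=|\kappa|$.

We shall meet the expression $W=s_\la\partial s_\mu-s_\mu\partial s_\la$. If $\la$ and $\mu$ are distinct and non-empty, then $W\neq0$. This is because the irreducible element $s_\la$ divides neither $s_\mu$ nor the non-zero element $\partial s_\la$.

\medskip\noindent\emph{Case 1: $|\la|=|\nu|$ and $|\zeta|=|\kappa|$.}
By \eqref{eq:bal}, $\{\nu,\la'\}=\{\kappa,\zeta'\}$. Applying $\theta$ to the second triple if necessary, we may assume that $\kappa=\nu$ and $\zeta=\la$. If $\nu\neq\la'$, then \eqref{eq:bal} gives $s_\mu=cs_\eta$. If $\nu=\la'$, it gives $s_\mu+s_{\mu'}=c(s_\eta+s_{\eta'})$. Either way the triples lie in the same orbit, so this case does not occur.

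\medskip\noindent\emph{Case 2: $|\la|>|\nu|$ and $|\zeta|>|\kappa|$.}
The lowest parts give $\kappa=\nu$ and $s_\la s_\mu=cs_\zeta s_\eta$. The triples are distinct, so Lemma \ref{lem:irred} and unique factorisation give $(\zeta,\eta)=(\mu,\la)$, $\la\neq\mu$ and $c=1$. Both $|\la|$ and $|\mu|$ exceed $|\nu|$, and by symmetry we may assume that $|\la|\geq|\mu|$. The next parts give
\[
W\otimes t_1s_\nu=\iota(\mu)\,s_{\nu'}s_{\la'}\otimes s_{\mu'}-\iota(\la)\,s_{\nu'}s_{\mu'}\otimes s_{\la'}.
\]
The left side is non-zero, and $\iota(\la)\leq\iota(\mu)$, so $\iota(\mu)=1$. Comparing coefficients of $s_{\mu'}$ in the second factor gives $W=s_{\nu'}s_{\la'}$. The coefficient of the pure power of $t_1$ in $s_{\nu'}s_{\la'}$ is positive. In $W$ it is a positive multiple of $|\mu|-|\la|\leq0$. So this case does not occur either.

\medskip\noindent\emph{Case 3: $|\la|>|\nu|$ and $|\zeta|=|\kappa|$.}
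By symmetry this is the only remaining case. The lowest parts give $\kappa=\zeta'=\nu$ and
\[
s_\la s_\mu=s_{\nu'}G,\qquad\text{where }G=c(s_\eta+s_{\eta'}).
\]
Now $cF(\zeta,\eta,\kappa)=s_{\nu'}(X)G(X+Z)s_\nu(Z)$, so the next parts give
\begin{equation}\label{eq:next}
(s_{\nu'}\partial G-s_\la\partial s_\mu)\otimes t_1s_\nu=\iota(\la)\,s_{\nu'}s_{\mu'}\otimes s_{\la'}.
\end{equation}

Suppose $\nu\neq\emptyset$. The irreducible element $s_{\nu'}$ divides $s_\la s_\mu$, and $\la\neq\nu'$. So $\mu=\nu'$ and $G=s_\la$. The left side of \eqref{eq:next} is then $-W\otimes t_1s_\nu$, with $W\neq0$. But $t_1s_\nu$ involves at least two Schur functions, which is a contradiction.

So $\nu=\emptyset$ and $G=s_\la s_\mu$. Now \eqref{eq:next} reads $s_\mu\partial s_\la\otimes t_1=\iota(\la)\,s_{\mu'}\otimes s_{\la'}$. The left side is non-zero, so $\la=(1)$ and $\mu=\mu'$. Finally, the equation $t_1s_\mu=c(s_\eta+s_{\eta'})$ shows that $\mu$ has at most two addable nodes. Being self-conjugate, $\mu$ is some $\square_k$, and $\eta$ is as claimed.
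\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduced}(iii)]
By Lemma \ref{lem:layer}, no null element is supported on a single orbit. So the labels of $f$ form exactly two orbits. By Proposition \ref{prop:F}, these are the two orbits that occur in the $\theta$-invariant element $T_1S_{(\emptyset,\square_k,\emptyset)}$, for some $k$. Subtracting a suitable multiple of this element from $f$ leaves at most one orbit, and hence leaves zero.
\end{proof}

\subsection{Spin characters in characteristic 5}\label{sec:five}

\begin{proof}[Proof of Theorem \ref{thm:reduced}(iv)]
Let $f\in R_1(3)$ be null and not elementary, with $\|f\|=4$.

\medskip\noindent\emph{The bottom layers.}
Each bottom layer has two or three terms. Suppose one has three. Then we are in the case $k=1$ of the proof of Proposition \ref{prop:few}, with $r=2$. The function $u$ in \eqref{eq:g} lies in $\Gamma$, has degree $d\geq2$, and is a multiple of a Schur function by Lemma \ref{lem:irred}. So $d\geq3$, and \eqref{eq:schurcase} gives $\|g\|\geq4$, which is absurd. Hence every bottom layer has exactly two terms.

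Let a bottom layer at $2$ have labels $A=(\alpha,\tau,\mu)$ and $B=(\beta,\sigma,\mu)$. By Lemma \ref{lem:layer}, $P_\alpha\tilde s_\tau$ is proportional to $P_\beta\tilde s_\sigma$. So $\sigma\neq\tau$. By Lemma \ref{lem:irred}, $\tilde s_\sigma$ divides $P_\alpha$ and $\tilde s_\tau$ divides $P_\beta$. Thus $s_\sigma,s_\tau\in\Gamma$, and $\sigma$ and $\tau$ are distinct $2$-cores. We may assume that $d=|\sigma|-|\tau|>0$.

In the same way, a bottom layer at $1$ has labels $A^*=(\alpha^*,\mu^*,\tau^*)$ and $B^*=(\beta^*,\mu^*,\sigma^*)$, where $\sigma^*$ and $\tau^*$ are $2$-cores and $e=|\sigma^*|-|\tau^*|>0$. By minimality, $|\mu^*|\leq|\tau|$ and $|\mu|\leq|\tau^*|$. So $B\notin\{A^*,B^*\}$ and $B^*\notin\{A,B\}$.

Let $x$ be an indeterminate and put $y=1-x$. Consider the specialisation which sends $t_1(X_0)$, $t_1(X_1)$, $t_1(X_2)$ to $1$, $-x$, $-y$ respectively, and sends all higher power sums to $0$. It kills $I$, and sends $S_\bl$ to a non-zero multiple of $x^{|\la^1|}y^{|\la^2|}$. By Lemma \ref{lem:layer}, it sends our two layers to non-zero multiples of
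\begin{equation}\label{eq:spec}
x^{|\tau|}y^{|\mu|}(1-x^d)\qquad\text{and}\qquad x^{|\mu^*|}y^{|\tau^*|}(1-y^e).
\end{equation}

\medskip\noindent\emph{The layers share a term.}
Suppose $A\neq A^*$. Then $f$ is the sum of the two layers, so the polynomials \eqref{eq:spec} have the same roots. Every $d$th root of unity $x\neq1$ therefore satisfies $|1-x|=1$, and so has order $6$. If $d>1$, there is a $d$th root of unity of prime order. Hence $d=1$, and similarly $e=1$.

The only $2$-cores whose sizes differ by $1$ are $\emptyset$ and $(1)$. So $\tau=\tau^*=\emptyset$, and hence $\mu=\mu^*=\emptyset$. But then $A^*$ has last component $\mu$ and belongs to the first layer, which is a contradiction. Thus $A=A^*$, so that $\mu^*=\tau$ and $\mu=\tau^*$.

\medskip\noindent\emph{The fourth term.}
Let $C=(\gamma^0,\gamma^1,\gamma^2)$ be the remaining label of $f$. We have $a=|\gamma^1|-|\tau|>0$, since otherwise $C$ would form a bottom layer at $1$ by itself. Likewise $b=|\gamma^2|-|\tau^*|>0$. Specialising $f$ and using \eqref{eq:spec} gives
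\begin{equation}\label{eq:poly}
1-x^d-y^e=c\,x^ay^b\qquad\text{for some }c\neq0.
\end{equation}
In particular $(d,e)\neq(1,1)$. The derivative of the left side at $x=0$ is $e-1$ if $d=1$, and is $e$ otherwise. This is non-zero, so $a=1$. By symmetry $b=1$.

Now substitute $X_0=-X_1-X_2$ in $f$. The terms labelled $A$, $B$ and $B^*$ involve only odd power sums, so the same is true of the term labelled $C$. Thus $\gamma^1$ and $\gamma^2$ are $2$-cores. Since $a=b=1$, we get $\tau=\tau^*=\emptyset$ and $\gamma^1=\gamma^2=(1)$. So $d$ and $e$ are triangular numbers.

The right side of \eqref{eq:poly} has degree $2$. The left side has degree $\max\{d,e\}$, unless $d=e$ is odd, in which case it has degree $d-1$. As $2$ is not triangular, $d=e=3$ and $\sigma=\sigma^*=(2,1)$.

\medskip\noindent\emph{Conclusion.}
Scale $f$ so that $B$ has coefficient $1$. We have $\tilde s_{(2,1)}=-s_{(2,1)}$, so Lemma \ref{lem:layer} applied to the first layer shows that the term labelled $A$ is $(P_\beta s_{(2,1)})(X_0)$. The second layer then shows that $\beta^*=\beta$ and that $B^*$ has coefficient $1$. Therefore
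\[
f=P_\beta(X_0)\sum_{i=0}^2s_{(2,1)}(X_i)+c'P_{\gamma^0}(X_0)t_1(X_1)t_1(X_2)
\]
for some scalar $c'$. By \eqref{eq:cubic}, the element $(t_1P_\beta+c'P_{\gamma^0})(X_0)\,t_1(X_1)t_1(X_2)$ lies in $I$. Substituting $X_2=-X_0-X_1$ gives $t_1P_\beta=-c'P_{\gamma^0}$. So $t_1P_\beta$ has a single term, $\beta$ is a $2$-core, and $f=E_\beta$.
\end{proof}

This finishes the proof of Theorem \ref{thm:reduced}, and with it the proofs of Theorems \ref{thm:three} and \ref{thm:short} and Corollary \ref{cor:minimal}.

\begin{remark}
The primality of $p$ was used only to identify the $p$-regular elements with those having no cycle of length divisible by $p$. If this is taken as the definition, then Theorem \ref{thm:short} holds, with the same proof, for every odd integer $p\geq3$.
\end{remark}

\end{document}
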